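\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}

\begin{document}

\title[Embedded Geodesic Lines]{Embedded Geodesic Lines on a Plane of Positive Total Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A. Carlotto and C. De Lellis found uncountably many properly embedded geodesic lines on asymptotically conical planes of non-negative curvature. V. Bangert and S. Suhr asked whether their construction extends to all complete Riemannian planes with total curvature strictly between $0$ and $2\pi$. We prove that every such plane has uncountably many embedded lines. In fact, any two distinct points that cut its ideal boundary into arcs shorter than $\pi$ are the ends of an embedded line of Morse index at most one.
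\end{abstract}

\maketitle

\section{Introduction}
An embedded line in a complete Riemannian plane $M$ is a geodesic $\gamma:\bR\to M$ that is injective and proper. S. Cohn-Vossen showed in \cite{cohnvossen} that if the Gauss curvature $K$ is positive, then an embedded line passes through every point. V. Bangert later obtained existence results for planes without simple closed geodesics (see \cite{bangert} and Theorem 4.2 of \cite{bangertsuhr}). In general, however, embedded lines can be scarce. Bangert and S. Suhr constructed in \cite{bangertsuhr} a complete plane, with a contracting end, that has exactly two injective geodesics.
\par
Suppose instead that $K$ is integrable and that $0<\int_MK<2\pi$. On a large scale, $M$ then resembles the flat cone of angle
$$\theta=2\pi-\int_MK.$$
Embedded lines cannot be found by minimizing length, since a plane containing a minimizing line has non-positive total curvature \cite{cohnvossen}. Geodesics that stay far out in $M$ behave like straight lines on the cone, as shown by T. Shioya in \cite{shioya}, and when $\theta<\pi$ such lines cross themselves. A. Carlotto and C. De Lellis used a min-max construction in \cite{carlotto} to treat planes that have $K\geq0$ and are asymptotic to a cone in a strong sense. For each pair of opposite half-lines of the cone they found an embedded line of Morse index at most one, and so they obtained uncountably many embedded lines. Question 4.4 of \cite{bangertsuhr} asks whether this generalizes to all complete planes with $0<\int_MK<2\pi$. Our main result is that it does.
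\begin{theorem}
\label{theorem:main}
Let $M$ be a smooth complete Riemannian plane with $0<\int_MK<2\pi$. Then $M$ contains uncountably many embedded lines with distinct images, each of Morse index at most one.
\end{theorem}
\noindent
Here the Morse index of a geodesic is the supremum of the dimensions of the spaces of functions, compactly supported in the interior of its domain, on which $\int (f'^2-Kf^2)$ is negative definite.
\par
We can also prescribe the two ends of the line. Fix a point $o\in M$. By a ray we mean a unit speed geodesic $\rho:[0,\infty)\to M$ with $d(o,\rho(t))=t$ for all $t$. Two distinct rays divide $M$ into two closed sectors. If a sector $H$ has angle $\varphi$ at $o$, we call
$$\alpha(H)=\varphi-\int_HK$$
its opening. The two openings add up to $\theta$. After identifying rays that bound a sector of opening zero, the rays form a circle of length $\theta$. This is the ideal boundary of $M$ (see Chapter 3 of \cite{sst}). The Busemann function of a ray $\rho$ is $b_\rho(x)=\lim_{t\to\infty}(t-d(x,\rho(t)))$. We say that a unit speed geodesic $c:[0,\infty)\to M$ follows $\rho$ if $u-b_\rho(c(u))$ is bounded.
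\begin{theorem}
\label{theorem:ends}
Let $M$ be as in Theorem \ref{theorem:main}, and let $\rho_1$ and $\rho_2$ be distinct rays whose two sectors both have opening less than $\pi$. Then there is an embedded line $\gamma$ of Morse index at most one such that $u\mapsto\gamma(-u)$ follows $\rho_1$ and $u\mapsto\gamma(u)$ follows $\rho_2$.
\end{theorem}
\noindent
In contrast with \cite{carlotto}, we place no condition on the sign of $K$ or on its pointwise decay. The curvature may be unbounded, and $M$ may contain closed geodesics. Moreover, the two ends need not be opposite. They range over a two-dimensional set of pairs of ideal points.
\par
The overall plan is that of Carlotto and De Lellis. One solves min-max problems with fixed endpoints that tend to infinity, uses the Gauss--Bonnet theorem to keep the solutions from drifting away, and passes to a limit. In our setting there are three difficulties. There is no conical chart in which to compute. Curvature of both signs is available to make a min-max geodesic cross itself. Finally, the solutions could spiral onto a closed geodesic. We deal with the first by the first variation arguments of Cohn-Vossen, with the second by M. Grayson's curve shortening flow \cite{grayson}, and with the third by a length bound that is sharp up to an additive constant.
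\par
The proof occupies four subsections. In Section \ref{sec:sectors} we collect what we need about the ideal boundary. We show that a sector of opening less than $\pi$ contains shortcuts between its two rays (Lemma \ref{lemma:shortcut}), that every opening occurs (Lemma \ref{lemma:circle}), and that a geodesic can tend to only one ideal point (Lemma \ref{lemma:unique_end}).
\par
In Section \ref{sec:digons} we combine shortcuts on the two sides of $o$ into large geodesic digons. A variational choice of the vertices makes these digons convex (Lemma \ref{lemma:convex_digon}). We also bound the length of a geodesic that cuts off an almost flat part of a digon (Lemma \ref{lemma:flat_digon}).
\par
In Section \ref{sec:minmax} we prove a mountain pass theorem for simple arcs joining the vertices of a convex digon (Lemma \ref{lemma:minmax}). Lastly, in Section \ref{sec:counting} we let the digons exhaust $M$ and prove both theorems.

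\section{Results}

\subsection{Rays and Sectors}
\label{sec:sectors}
Throughout, $M$ is as in Theorem \ref{theorem:main}. We write $\Omega(X)=\int_XK$, we denote length by $L$, and we let $B(r)$ be the open ball of radius $r$ about $o$. Note that $b_\rho$ is $1$-Lipschitz and that
$$t-d(x,\rho(t))\leq b_\rho(x)\leq d(o,x)\qquad\text{for all }t\geq0.$$
A minimizing geodesic from $o$ cannot cross a ray. We will often use the first variation formula in the following form. Suppose a shortest path in a domain ends transversely at a point $c(t)$ of a unit speed boundary geodesic $c$, and makes angle $x$ there with the direction $-c'(t)$. Then moving the endpoint to $c(t+h)$ changes the distance within the domain by at most $h\cos x+o(h)$, for either sign of $h$.
\begin{definition}[Geodesic Digons]
A digon is a closed disk bounded by two geodesic arcs, its sides, that meet only at their common endpoints, its vertices. It is convex if both of its interior angles are less than $\pi$.
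\end{definition}
\noindent
By the Gauss--Bonnet theorem, the two angles of a digon $C$ add up to $\Omega(C)$.
\par
The three lemmas of this subsection belong to the theory developed by Cohn-Vossen \cite{cohnvossen} and by K. Shiohama, T. Shioya and M. Tanaka \cite{sst}. We include proofs because we need the statements in a particular form. If $H$ is a sector bounded by $\rho_1$ and $\rho_2$, let $D_H(s,t)$ be the distance within $H$ from $\rho_1(s)$ to $\rho_2(t)$.
\begin{lemma}
\label{lemma:shortcut}
Every sector $H$ has $\alpha(H)\geq0$. If $\alpha(H)<\pi$, then
$$\limsup_{t\to\infty}\frac{D_H(t,t)}{2t}\leq\sin\frac{\alpha(H)}{2}<1.$$
\end{lemma}
\begin{proof}
Write $\alpha=\alpha(H)$, let $\varphi$ be the angle of $H$ at $o$, and fix $\epsilon>0$. Choose a simple piecewise geodesic arc in $H$ that joins the two rays, meets them transversely and only at its endpoints, and cuts off a compact disk $Q\ni o$ with $\int_{H\setminus Q}|K|<\epsilon$. Let $H'$ be the closure of $H\setminus Q$. For large $t$, let $\tau$ be a shortest path in $H'$ from $\rho_1(t)$ to $\rho_2(t)$, and let $g(t)$ be its length.
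\par
The path $\tau$ is simple. It is geodesic except at corners of $\partial H'$ where the angle of $H'$ exceeds $\pi$. It meets the rays only at its endpoints, and transversely there. Indeed, otherwise it would run along a ray into a corner of $H'$ of angle less than $\pi$. Thus $\tau$ and the initial segments of the rays bound a disk $T\supset Q$. At a corner of $\tau$ the angle on the side of $Q$ is at most $\pi$, and this is the interior angle of $T$. Let $x,y\in(0,\pi)$ be the angles of $T$ at $\rho_1(t)$ and $\rho_2(t)$. The Gauss--Bonnet theorem gives
$$x+y\geq\pi-\varphi+\Omega(T)\geq\pi-\alpha-\epsilon.$$
The function $g$ is Lipschitz, and $g'(t)\leq\cos x+\cos y$ wherever it is differentiable.
\par
Suppose $\alpha<0$ and take $\epsilon=-\alpha/2$. Then $x+y\geq\pi+\epsilon$, so $\epsilon<x<\pi$ and
$$g'\leq\cos x-\cos(x-\epsilon)\leq-2\sin^2(\epsilon/2).$$
This is impossible because $g\geq0$. Now suppose $0\leq\alpha<\pi$ and take $\epsilon<\pi-\alpha$. Then
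$$g'\leq2\cos\frac{x+y}{2}\cos\frac{x-y}{2}\leq2\sin\frac{\alpha+\epsilon}{2}.$$
Since $D_H(t,t)\leq g(t)$ and $\epsilon$ is arbitrarily small, the claim follows.
\end{proof}
Fix a ray $\rho_0$, and measure directions at $o$ by their counterclockwise angle from $\rho_0$. Almost every $x\in M$ is joined to $o$ by a unique minimizing geodesic. Call its direction $v(x)$, and define
$$\psi(w)=w-\Omega\bigl(\{x\mid v(x)\leq w\}\bigr),\qquad w\in[0,2\pi].$$
The function $\psi$ is continuous, because the level sets of $v$ have measure zero. Also $\psi(0)=0$ and $\psi(2\pi)=\theta$. Let $S\subset[0,2\pi]$ be the closed set of directions of rays, so that $0,2\pi\in S$. If $w<w'$ are the directions of two distinct rays, then their sectors have openings $\psi(w')-\psi(w)$ and $\theta-\psi(w')+\psi(w)$. In particular, $\psi$ is non-decreasing on $S$ by Lemma \ref{lemma:shortcut}.
\begin{definition}[Ideal Points]
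The ideal point of the ray with direction $w$ is the class of $\psi(w)$ in $\bR/\theta\bZ$.
\end{definition}
\begin{lemma}
\label{lemma:circle}
Every element of $\bR/\theta\bZ$ is the ideal point of some ray.
\end{lemma}
\begin{proof}
We first show that $\psi(w')\leq\psi(w)$ whenever $(w,w')$ is a component of $[0,2\pi]\setminus S$. Let $H$ be the corresponding sector. If $S=\{0,2\pi\}$, we take $H$ to be $M$ cut open along $\rho_0$. Fix $0<\eta<(w'-w)/2$. No direction in $[w+\eta,w'-\eta]$ gives a ray, so there is an $R$ such that no geodesic with such a direction minimizes up to length $R$.
\par
Join the two boundary rays by an arc in $H\setminus B(R)$. Consider the points of this arc that are reached by a minimizing geodesic with direction in $[w,w+\eta]$, and those reached by one with direction in $[w'-\eta,w']$. These two sets are closed and non-empty, and they cover the arc. Hence some point is reached by minimizing geodesics with directions $w_1\in[w,w+\eta]$ and $w_2\in[w'-\eta,w']$. They bound a digon $C\subset H$ whose angle at $o$ is $w_2-w_1$. No minimizing geodesic from $o$ crosses $\partial C$, so $C$ agrees with $\{x\mid w_1<v(x)<w_2\}$ up to a null set. Therefore
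$$\psi(w_2)-\psi(w_1)=w_2-w_1-\Omega(C)\leq0.$$
Letting $\eta\to0$ proves the assertion.
\par
Given $a\in[0,\theta)$, let $w$ be the largest element of $S$ with $\psi(w)\leq a$. Then $w<2\pi$. If $\psi(w)<a$, continuity forces $w$ to be the left endpoint of a component $(w,w')$ as above. But then $\psi(w')<a$, contrary to the choice of $w$. Thus $\psi(w)=a$.
\end{proof}
The next lemma will allow us to tell our lines apart.
\begin{lemma}
\label{lemma:unique_end}
If a geodesic $c:[0,\infty)\to M$ follows two rays, then they have the same ideal point.
\end{lemma}
\begin{proof}
If $c$ follows $\rho$, then $d(o,c(u))\to\infty$ and $d(o,c(u))-b_\rho(c(u))$ is bounded. A sequence of minimizing geodesics from $o$ to points $c(u_j)$, with $u_j\to\infty$, converges to a ray $\rho_*$. Because $b_\rho$ is $1$-Lipschitz, $\rho_*$ follows every ray that $c$ follows. It therefore suffices to show that if $\rho_*\neq\rho$ follows $\rho$, then one of their sectors has opening zero.
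\par
The function $h(t)=t-b_\rho(\rho_*(t))$ is Lipschitz and bounded, say by $E$, and it is non-decreasing. Hence there are $t_j\to\infty$ at which $h$ is differentiable, with $h'(t_j)\to0$. Put $x_j=\rho_*(t_j)$. Minimizing geodesics from $x_j$ to $\rho(T)$ converge, along a sequence $T\to\infty$, to a geodesic $\mu$ with $b_\rho(\mu(u))=b_\rho(x_j)+u$. For small $u>0$, the function $b_\rho(x_j)+u-d(\cdot,\mu(u))$ is smooth near $x_j$ and touches $b_\rho$ from below at $x_j$. So the angle between $\mu'(0)$ and $\rho_*'(t_j)$ has cosine $1-h'(t_j)$.
\par
We can therefore choose $T_j$ and minimizing geodesics $\mu_j$ from $x_j$ to $\rho(T_j)$ such that the angle $\omega_j$ between $\mu_j'(0)$ and $\rho_*'(t_j)$ tends to zero, and such that $L(\mu_j)\leq T_j-t_j+E+1$. The last inequality shows that $\mu_j$ avoids $B(t_j-E-1)$. For large $j$ it follows that $\mu_j$ meets the rays only at its endpoints. Otherwise it would run along one ray and would have to pass through $o$ to reach the other.
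\par
After passing to a subsequence, all the $\mu_j$ lie in one sector $H$, with angle $\varphi$ at $o$. They cut off triangles $\Delta_j\supset H\cap B(t_j-E-1)$. The angle of $\Delta_j$ at $x_j$ is $\pi-\omega_j$, so the Gauss--Bonnet theorem gives $\varphi-\Omega(\Delta_j)\leq\omega_j$. In the limit $\alpha(H)\leq0$, and so $\alpha(H)=0$ by Lemma \ref{lemma:shortcut}.
\end{proof}

\subsection{Convex Digons}
\label{sec:digons}
Let $\rho_1$ and $\rho_2$ be as in Theorem \ref{theorem:ends}, and call their sectors $H_1$ and $H_2$. We want to shorten simple arcs that run from a point of $\rho_1$ to a point of $\rho_2$. Such an arc can catch on one of its own endpoints, and we prevent this by placing the endpoints at the vertices of a convex digon. Its sides will be shortest paths in $H_1$ and $H_2$. The Gauss--Bonnet theorem controls only the sum of the two angles, so we choose the vertices in a way that balances them.
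\begin{lemma}
\label{lemma:convex_digon}
There is a $\delta\in(0,1)$ such that for every large $n$ there are numbers $s_n,t_n\geq\delta n$ with $s_n+t_n=2n$, and a convex digon $C_n$ with vertices $p_n=\rho_1(s_n)$ and $q_n=\rho_2(t_n)$, with the following properties.
\begin{enumerate}
\item Both sides of $C_n$ have length at most $2n(1-\delta)$.
\item $C_n$ contains $B(\delta n)$ and the segments of the rays from $o$ to $p_n$ and $q_n$. These segments meet the sides only at the vertices and are not tangent to them.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $D_i=D_{H_i}$. By Lemma \ref{lemma:shortcut} there is a $\lambda\in(0,1)$ such that $D_i(t,t)\leq2\lambda t$ for $i=1,2$ and all large $t$. Let $s\in[0,2n]$ minimize
$$F(s)=D_1(s,2n-s)+D_2(s,2n-s),$$
and put $t=2n-s$ and $m=\min\{s,t\}$. Since $2|s-t|\leq F(s)\leq F(n)\leq4\lambda n$, we have $m\geq(1-\lambda)n$. Set $\delta=(1-\lambda)^2$. For large $n$,
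$$D_i(s,t)\leq|s-t|+2\lambda m=2n-2(1-\lambda)m\leq2n(1-\delta).$$
\par
Let $\sigma_i$ be a shortest path in $H_i$ from $p=\rho_1(s)$ to $q=\rho_2(t)$. A path from $p$ to $q$ through a point $x$ has length at least $2n-2d(o,x)$, so $\sigma_i$ avoids $B(\delta n)$. Away from $o$ the boundary of $H_i$ is geodesic. Thus $\sigma_i$ is a simple geodesic, and it meets the rays transversely and only at its endpoints. The digon $C_n$ bounded by $\sigma_1$ and $\sigma_2$ has both of the listed properties.
\par
It remains to check convexity. Let $x_i$ and $y_i$ be the angles at $p$ and $q$ between $\sigma_i$ and the segments leading to $o$. They lie in $(0,\pi)$, and the angles of $C_n$ are $x_1+x_2$ and $y_1+y_2$. By minimality and the first variation formula,
$$0\leq F(s+h)-F(s)\leq h(\cos x_1+\cos x_2-\cos y_1-\cos y_2)+o(h)$$
for both signs of $h$. Hence $\cos x_1+\cos x_2=\cos y_1+\cos y_2$. The left side is positive exactly when $x_1+x_2<\pi$, and similarly for the right side. So either both angles of $C_n$ are less than $\pi$, or both are at least $\pi$. Their sum is $\Omega(C_n)$, which tends to $\Omega(M)<2\pi$. This rules out the second case for large $n$.
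\end{proof}
A geodesic that stays far from $o$ will cut off an almost flat part of $C_n$. The following estimate, which is of a classical type, shows that such a geodesic is short.
\begin{lemma}
\label{lemma:flat_digon}
Let $C$ be a digon with sides $\gamma$ and $\sigma$. If $\int_C|K|\leq\epsilon<\pi/2$, then $L(\gamma)\cos\epsilon\leq L(\sigma)$.
\end{lemma}
\begin{proof}
The angles of $C$ add up to at most $\epsilon$, so $C$ is convex and shortest paths in $C$ are geodesics. Parameterize $\gamma$ by arc length, and let $f(u)$ be the distance within $C$ from $\gamma(0)$ to $\gamma(u)$. Let $0<u<L(\gamma)$ and let $\mu$ be a path realizing $f(u)$. Either $\mu=\gamma|_{[0,u]}$, or these two arcs bound a digon contained in $C$. In both cases they make an angle of at most $\epsilon$ at $\gamma(u)$. Hence $f(u-h)\leq f(u)-h\cos\epsilon+o(h)$ as $h\downarrow0$. Thus the Lipschitz function $f$ has $f'\geq\cos\epsilon$ almost everywhere, and $L(\gamma)\cos\epsilon\leq f(L(\gamma))\leq L(\sigma)$.
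\end{proof}

\subsection{Shortening Arcs in a Digon}
\label{sec:minmax}
In this subsection, $C$ is a convex digon in a smooth Riemannian surface, with vertices $p,q$ and sides $\sigma_1,\sigma_2$. We need to shorten simple arcs in $C$ while fixing their endpoints. A discrete process that fixes a base point, keeps curves from crossing themselves and respects convex digons is used by I. Beach in \cite{beach}. Since we also want to control the Morse index, we work with the smooth flow and fix the endpoints by the standard device of odd reflection.
\begin{definition}[Admissible Arcs]
An admissible arc is a smooth embedded arc in $C$ from $p$ to $q$ that meets $\partial C$ only at its endpoints and is not tangent to either side there.
\end{definition}
\begin{lemma}
\label{lemma:limits}
Let $\gamma$ be a geodesic in $C$ from $p$ to $q$ that is a $C^1$ limit of embedded arcs. Then $\gamma$ is either a side of $C$ or an admissible arc.
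\end{lemma}
\begin{proof}
Both angles of $C$ are less than $\pi$, so $\gamma$ cannot pass through a vertex at an interior time. If $\gamma$ touches a side at an interior time, or is tangent to a side at an endpoint, then it runs along that side and therefore equals it. A transverse self-intersection of $\gamma$ would persist in the approximating arcs. A tangential one would make $\gamma$ periodic, and then it would return to $p$.
\end{proof}
We will use two facts about the curve shortening flow on a closed oriented Riemannian surface $N$. The first is due to Grayson \cite{grayson}. We quote it in the form given by G. De Philippis, M. Marini, M. Mazzucchelli and S. Suhr in Theorem 1.1 of \cite{dmms}.
\begin{theorem}[\cite{grayson, dmms}]
\label{theorem:flow}
Fix $\ell_0>0$. There is a continuous semi-flow $\Phi_t$ on the space of smooth embeddings $\bR/\bZ\to N$, with the $C^\infty$ topology, that does not increase length, commutes with reparameterizations, and is the curve shortening flow on curves of length at least $\ell_0$. For $\ell>\ell_0$ and $\epsilon>0$, let $U(\ell,\epsilon)$ be the set of embeddings whose length is within $\epsilon^2$ of $\ell$ and whose geodesic curvature is less than $\epsilon$ in absolute value. Then there is a $\beta>0$ with the following property. Given any compact family of embeddings of length less than $\ell+\beta$, for large $t$ the map $\Phi_t$ sends each member either into $U(\ell,\epsilon)$ or to a curve of length less than $\ell-\beta$. \qed
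\end{theorem}
\noindent
The second fact is a theorem of S. Angenent \cite{angenent}. For two distinct solutions of the curve shortening flow, the number of intersection points does not increase with time, and it strictly drops whenever the curves are tangent.
\par
Now fix an interior point $o$ of $C$, and let $\Lambda$ be the least length of a path in $C$ from $p$ to $q$ that passes through $o$. An admissible arc of length less than $\Lambda$ avoids $o$, and so it separates $o$ from exactly one of the two sides.
\begin{definition}[Sweepouts]
A sweepout is a continuous path $\zeta_\tau$, $\tau\in[0,1]$, of admissible arcs such that $\zeta_0$ and $\zeta_1$ have length less than $\Lambda$, the arc $\zeta_0$ separates $o$ from $\sigma_1$, and the arc $\zeta_1$ separates $o$ from $\sigma_2$.
\end{definition}
\noindent
Some arc of any sweepout passes through $o$, and hence has length at least $\Lambda$.
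\begin{lemma}
\label{lemma:minmax}
Suppose both sides of $C$ have length less than $\Lambda$. Let $\zeta_\tau$ be a smooth sweepout whose arcs all coincide with fixed geodesic segments near $p$ and $q$. Then there is an admissible geodesic $\gamma$ of Morse index at most one with
$$\Lambda\leq L(\gamma)\leq\max_\tau L(\zeta_\tau).$$
\end{lemma}
\begin{proof}
In the first three steps we assume that the metric is flat near $p$ and $q$. The last step removes this assumption.
\par
\textbf{Doubling.}
Let $N=S^2$, and let $\iota$ be the rotation through angle $\pi$ about the poles. Embed a neighbourhood of $C$ in $N$ so that $p$ and $q$ are the poles, $C\cap\iota C=\{p,q\}$, and $\iota$ is the map $x\mapsto-x$ in flat co-ordinates centred at $p$ and at $q$. This is possible because both angles of $C$ are less than $\pi$. The metric near $C$ and its image under $\iota$ agree near the poles, so they extend to a smooth $\iota$-invariant metric on $N$. The curves $\Sigma_i=\sigma_i\cup\iota\sigma_i$ are simple closed geodesics of $N$.
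\par
Let $\mathcal{A}$ be the set of smooth embeddings $a:\bR/\bZ\to N$ such that $a(-u)=\iota a(u)$ for all $u$ and $a|_{[0,1/2]}$ is an admissible arc. We call this arc the half of $a$. With constant speed parameterizations, the $\zeta_\tau$ are the halves of a path in $\mathcal{A}$. Apply Theorem \ref{theorem:flow} with $\ell_0<2d_N(p,q)$.
\par
We claim that $\Phi_t$ preserves $\mathcal{A}$. The symmetry is preserved by the uniqueness of solutions. The points with parameters $0$ and $1/2$ are then fixed points of $\iota$ at all times, so they remain at $p$ and $q$. A curve in $\mathcal{A}$ meets $\Sigma_i$ only at $p$ and $q$, and transversely. These two intersections persist, so by Angenent's theorem no other intersection and no tangency can appear. Hence the half remains admissible.
\par
Let $\mathcal{P}$ be the set of paths in $\mathcal{A}$ whose halves form a sweepout. An arc shorter than $\Lambda$ cannot cross $o$ as it is shortened, so $\Phi_t$ also preserves $\mathcal{P}$. Define
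$$\ell=\inf_{(a_\tau)\in\mathcal{P}}\max_\tau L(a_\tau),\qquad\text{so that}\qquad2\Lambda\leq\ell\leq2\max_\tau L(\zeta_\tau).$$
Let $\mathcal{K}$ be the set of constant speed geodesics in $\mathcal{A}$ of length $\ell$. We measure the distance between two curves of $\mathcal{A}$ by the $C^1$ distance between their constant speed parameterizations. If $\epsilon_j\to0$, any sequence $a_j\in\mathcal{A}\cap U(\ell,\epsilon_j)$ has a subsequence converging in this distance to a symmetric closed geodesic of length $\ell$. Its half is longer than the sides, so it is admissible by Lemma \ref{lemma:limits}. Thus $\mathcal{K}$ is compact, and for small $\epsilon$ every curve in $\mathcal{A}\cap U(\ell,\epsilon)$ is close to $\mathcal{K}$. If $\mathcal{K}$ were empty, Theorem \ref{theorem:flow} would push a nearly optimal path below the level $\ell$. So $\mathcal{K}$ is non-empty. We must show that the half of some element of $\mathcal{K}$ has index at most one.
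\par
\textbf{Geodesics of higher index.}
Suppose the half of $k\in\mathcal{K}$ has index at least two. We claim that $k$ is a limit of curves in $\mathcal{A}$ shorter than $\ell$. We also claim that $k$ has a neighbourhood $V_k$ in $\mathcal{A}$ in which any two curves shorter than $\ell$ can be joined by a path in $\mathcal{A}$ of curves shorter than $\ell$.
\par
Up to reparameterization, the curves of $\mathcal{A}$ near $k$ are exactly the normal graphs over $k$ of $C^1$-small smooth odd functions $f$. The relevant group of reparameterizations is connected, so we may work with these functions. Let $\mathcal{L}(f)$ be the length of the graph of $f$. Extending test functions oddly, we obtain a two-dimensional space $E$ of odd functions on which the Hessian of $\mathcal{L}$ at $0$ is negative definite. This gives the first claim. By continuity, $\mathcal{L}$ is concave in the directions of $E$ throughout some $C^1$ neighbourhood $W$ of $0$.
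\par
Choose a small circle $Z\subset E$ about $0$, on which $\mathcal{L}<\ell$. Then choose a convex $C^1$ neighbourhood $V$ of $0$ such that, for all $f\in V$ and $e\in Z$, the segment from $f$ to $f+e$ lies in $W$ and $\mathcal{L}(f+e)<\ell$. Given $f\in V$ with $\mathcal{L}(f)<\ell$, pick $e\in Z$ with $d\mathcal{L}_f(e)\leq0$. By concavity, $\mathcal{L}<\ell$ on the segment from $f$ to $f+e$. By the choice of $V$, the same holds on the segment from $f+e$ to $e$. Since $Z$ is connected, the second claim follows.
\par
\textbf{The index bound.}
Suppose the half of every element of $\mathcal{K}$ has index at least two. By compactness, there is an $\eta>0$ such that the ball of radius $3\eta$ about any element of $\mathcal{K}$ lies in some $V_k$. Choose $\epsilon$ so that every curve in $\mathcal{A}\cap U(\ell,\epsilon)$ is within $\eta/2$ of $\mathcal{K}$. By Theorem \ref{theorem:flow}, there is a path $(a_\tau)\in\mathcal{P}$ in which every curve of length at least $\ell$ lies in $U(\ell,\epsilon)$.
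\par
Choose $0=\tau_0<\dots<\tau_m=1$ so that the path has diameter less than $\eta$ on each interval $[\tau_j,\tau_{j+1}]$. If $L(a_{\tau_j})<\ell$, set $a'_j=a_{\tau_j}$. In particular, this applies to $j=0$ and $j=m$. Otherwise, use the first claim to choose $a_j'\in\mathcal{A}$ within $\eta$ of $a_{\tau_j}$ with $L(a_j')<\ell$.
\par
If all curves on $[\tau_j,\tau_{j+1}]$ are shorter than $\ell$, they join $a'_j$ to $a'_{j+1}$. If not, one of them is within $\eta/2$ of an element of $\mathcal{K}$, and both $a'_j$ and $a'_{j+1}$ are within $3\eta$ of that element. They then lie in a common $V_k$, so again they are joined by curves shorter than $\ell$. Concatenating gives a path in $\mathcal{P}$ of curves shorter than $\ell$, which contradicts the definition of $\ell$. This proves the lemma when the metric is flat near the vertices.
\par
\textbf{General metrics.}
Let $g$ be the given metric, and let $g_0$ be the Euclidean metric in normal co-ordinates $x$ at $p$. Fix a smooth function $\chi:[0,\infty)\to[0,1]$ that equals $1$ near $0$ and vanishes on $[1,\infty)$. For small $r>0$, replace $g$ near $p$ by
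$$g_r=\chi(|x|/r)\,g_0+(1-\chi(|x|/r))\,g,$$
and do the same near $q$. Since $g-g_0$ vanishes to second order at $x=0$, we have $g_r\to g$ in $C^1$ as $r\to0$. By the Gauss lemma, the radial lines are unit speed geodesics of $g_r$. So for small $r$ the disk $C$ is still a convex digon, and the lengths of its sides and of the $\zeta_\tau$ are unchanged. The constant $\Lambda_r$ associated with $g_r$ tends to $\Lambda$. Hence the hypotheses hold for $g_r$, and we obtain admissible $g_r$-geodesics $\gamma_r$ of index at most one with lengths in $[\Lambda_r,\max_\tau L(\zeta_\tau)]$.
\par
A subsequence converges in $C^1$ to a $g$-geodesic $\gamma$ that satisfies the required length bounds. It is admissible by Lemma \ref{lemma:limits}. Suppose the index form of $\gamma$ were negative definite on a two-dimensional space of functions with compact support in its interior. The corresponding part of $\gamma$ stays away from $p$ and $q$, and near that part $g_r=g$ for small $r$. So $\gamma_r$ would also have index at least two, which is a contradiction.
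\end{proof}

\subsection{Counting Lines}
\label{sec:counting}
We now apply Lemma \ref{lemma:minmax} in the digons $C_n$. The main point is that a single compactly supported isotopy provides a sweepout for every $n$. This bounds the time that the resulting geodesics can spend in any compact set.
\begin{proof}[Proof of Theorem \ref{theorem:ends}]
By Lemma \ref{lemma:shortcut}, we can fix $T$ with $D_{H_i}(T,T)<2T$ for $i=1,2$. Shortest paths in $H_1$ and $H_2$ from $\rho_1(T)$ to $\rho_2(T)$ then avoid $o$, and they bound a digon with $o$ in its interior. Extend each of these paths by $\rho_1|_{[T,\infty)}$ and $\rho_2|_{[T,\infty)}$, and round the corners slightly. This gives two smooth properly embedded curves $\zeta_0$ and $\zeta_1$ that pass on opposite sides of $o$. Each agrees with $\rho_1\cup\rho_2$ outside a compact set, and inside that set it is strictly shorter than $\rho_1\cup\rho_2$. By sweeping across the digon, we join them by a smooth isotopy $\zeta_\tau$ that is constant outside a compact set.
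\par
Let $\delta$, $C_n$, $p_n$ and $q_n$ be given by Lemma \ref{lemma:convex_digon}. For $C_n$ and the point $o$ we have $\Lambda=s_n+t_n=2n$, and both sides are shorter than $\Lambda$. For large $n$, the parts of the $\zeta_\tau$ between $p_n$ and $q_n$ form a sweepout of $C_n$. Their lengths are at most $2n+E$, where $E$ does not depend on $n$. Lemma \ref{lemma:minmax} gives an admissible geodesic $\gamma_n$ in $C_n$ of index at most one with
$$2n\leq L(\gamma_n)\leq2n+E.$$
\par
The lower bound keeps $\gamma_n$ from drifting away. Choose $\epsilon\in(0,\pi/2)$ with $\cos\epsilon>1-\delta$, and then choose $R$ with $\int_{M\setminus B(R)}|K|<\epsilon$. The geodesic $\gamma_n$ divides $C_n$ into two digons. Suppose $\delta n>R$ and $\gamma_n$ avoids $B(R)$. As $B(R)$ is connected, one of the two digons is disjoint from it. Applying Lemma \ref{lemma:flat_digon} to that digon, we find
$$2n\cos\epsilon\leq L(\gamma_n)\cos\epsilon\leq2n(1-\delta),$$
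which is false. Therefore $\gamma_n$ meets $B(R)$ for all large $n$.
\par
The upper bound makes the limit proper. Parameterize $\gamma_n$ by arc length on $[-u_n^-,u_n^+]$, with $\gamma_n(0)\in B(R)$. Then $u_n^-\geq s_n-R$ and $u_n^+\geq t_n-R$, and both tend to infinity. Since $u_n^-+u_n^+\leq s_n+t_n+E$, we also have $u_n^+\leq t_n+E+R$. For $0\leq u\leq u_n^+$, it follows that
$$b_{\rho_2}(\gamma_n(u))\geq t_n-d(\gamma_n(u),q_n)\geq t_n-(u_n^+-u)\geq u-E-R.$$
A symmetric estimate holds for negative times. A subsequence of the vectors $\gamma_n'(0)$ converges, so the corresponding geodesics converge smoothly on compact intervals to a geodesic $\gamma:\bR\to M$. For all $u\geq0$,
$$b_{\rho_2}(\gamma(u))\geq u-E-R\qquad\text{and}\qquad b_{\rho_1}(\gamma(-u))\geq u-E-R.$$
On the other hand, both left sides are at most $u+R$. Thus the two halves of $\gamma$ follow $\rho_1$ and $\rho_2$. Since Busemann functions are bounded above by $d(o,\cdot)$, the geodesic $\gamma$ is proper.
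\par
As a limit of embedded arcs, $\gamma$ has no transverse self-intersection. A tangential self-intersection would make it periodic, which is impossible for a proper geodesic. So $\gamma$ is an embedded line. Finally, suppose its index form were negative definite on a two-dimensional space of compactly supported functions. The same would then hold for $\gamma_n$ for large $n$ in the subsequence. Hence $\gamma$ has index at most one.
\end{proof}
\begin{proof}[Proof of Theorem \ref{theorem:main}]
Recall that $0<\theta<2\pi$. Given $\xi\in\bR/\theta\bZ$, Lemma \ref{lemma:circle} provides rays with ideal points $\xi$ and $\xi+\theta/2$. Both of their sectors have opening $\theta/2<\pi$. By Theorem \ref{theorem:ends}, there is an embedded line $\gamma_\xi$ of index at most one whose two halves follow these rays.
\par
Two unit speed embedded lines with the same image differ by a translation and possibly a reversal of the parameter. A translation does not change which rays a half of the line follows. So by Lemma \ref{lemma:unique_end}, the image of $\gamma_\xi$ determines the unordered pair $\{\xi,\xi+\theta/2\}$. The lines $\gamma_\xi$ with $0\leq\xi<\theta/2$ therefore have pairwise distinct images.
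\end{proof}

\end{document}
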